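\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\dist}{{\operatorname{dist}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-zero entries in a column of the character table]
      {On the number of non-zero entries \\ in a column of the character table}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Landau's theorem, zeros of characters, principal block, Sylvester's
sequence}

\subjclass[2020]{20C15, 20C20, 20E45}

\begin{abstract}
Let $x$ be an element of a finite group $G$ at which exactly $k$ irreducible
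characters are non-zero. We show that $|C_G(x)|<2^{2^{k-1}}$. For $x=1$ this is
Landau's theorem. The $p$-part of $|C_G(x)|$ obeys the same bound when only the
characters in the principal $p$-block are counted. Neither bound depends on the
classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $x\in G$. Write $\Irr^x(G)$ for the set of complex
irreducible characters of $G$ which do not vanish at $x$. These sets take the
place of the characters of $p'$-degree in the recent picky and subnormalizer
conjectures, see \cite{Mo}. Landau's theorem \cite{Lan} bounds $|G|$ in terms of
$|\Irr(G)|$. In other words, for $x=1$ the order of $C_G(x)$ is bounded in terms
of $|\Irr^x(G)|$. Is this true for every column of the character table?

If $x\ne1$ is a $p$-element then $\Irr^x(G)$ contains all irreducible characters
of $p'$-degree, so $|\Irr^x(G)|\ge2\sqrt{p-1}$ by a theorem of Malle and Mar\'oti
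\cite{MM}. This bounds $p$, but not the order of $x$. Morotti \cite{Mt} obtained
lower bounds for symmetric groups, and Ladisch \cite{Lad} studied the case where
$\Irr^x(G)$ consists of the linear characters. For general $x$ we know of no
earlier bound, even on the order of $x$, and we have not seen the question stated
in print. We answer it with exactly the bound which the class equation gives for
$x=1$. Put
$$u_1=1,\qquad u_{k+1}=u_k(u_k+1),$$
so that the numbers $u_k+1$ form Sylvester's sequence $2,3,7,43,\ldots$. By
induction $u_k+1\le2^{2^{k-1}}$.

\begin{thm}   \label{thm:main}
 Let $G$ be a finite group, $x\in G$ and $k=|\Irr^x(G)|$. Then
 $|C_G(x)|\le u_k$. In particular, if $G\ne1$ then
 $|\Irr^x(G)|>1+\log_2\log_2|C_G(x)|$.
\end{thm}

In fact it is enough to count entries which are non-zero modulo an integer, and
for a single prime it is enough to look in the principal block. We say that
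$\alpha$ is divisible by $n$ if $\alpha/n$ is an algebraic integer.

\begin{thm}   \label{thm:mod}
 Let $G$ be a finite group, $x\in G$ and $n>1$ a divisor of $|C_G(x)|$.
 \begin{enumerate}
  \item[\rm(a)] If $k$ is the number of $\chi\in\Irr(G)$ such that $\chi(x)$ is
   not divisible by $n$, then $n\le u_k$.
  \item[\rm(b)] If $n$ is a power of a prime $p$ and $k$ is the number of such
   characters in the principal $p$-block of $G$, then again $n\le u_k$.
 \end{enumerate}
\end{thm}

For $x=1$ part~(b) says that whenever $p^a>1$ divides $|G|$, the principal
$p$-block has more than $1+\log_2\log_2p^a$ characters of height less than $a$.
The two extreme values of $a$ have been treated before, using the classification
of finite simple groups. For $a=1$ the much better bound $2\sqrt{p-1}$ is due to
Hung, Schaeffer Fry and Vallejo \cite{HSV}. For $p^a=|G|_p$ one obtains the
principal block case of Brauer's Problem~21 \cite{Br}, which was solved by
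Moret\'o, Rizo and Schaeffer Fry \cite{MRS}. A recent preprint of Fan \cite{Fa}
treats all blocks, with an explicit bound larger than $u_k$. Our proof of
Theorem~\ref{thm:mod} needs only the orthogonality relations, basic block theory
and linear algebra.

The method also determines the extremal columns, and those with three non-zero
entries.

\begin{thm}   \label{thm:equality}
 Let $G$ be a finite group, $x\in G$ and $k=|\Irr^x(G)|$. Then
 \begin{enumerate}
  \item[\rm(1)] $|C_G(x)|=u_k$ if and only if $|C_G(x)|\le2$, or $G\cong\fS_3$
   and $x=1$;
  \item[\rm(2)] $k=3$ if and only if $|C_G(x)|=3$, or $G\cong\fS_3$ and $x=1$.
 \end{enumerate}
\end{thm}

The classification enters only in Section~\ref{sec:simple}. There we deduce that
the index of the solvable radical of $G$ is bounded in terms of $k=|\Irr^x(G)|$
for any $x$, and we show that $|G|\le k^{ck^2}$ for non-abelian simple $G$, with
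$c$ an absolute constant. For $x=1$ the classification yields almost logarithmic
lower bounds for $k$ in all finite groups \cite{Py,BMT}. We do not know whether
these extend to arbitrary~$x$.

\section{Landau's theorem}

Let $c_1\le\cdots\le c_k=|G|$ be the centralizer orders of the conjugacy classes
of $G$ and put $t_i=1/c_i$. The class equation reads $t_1+\cdots+t_k=1$, and by
Curtiss \cite{Cu} this alone forces $c_k\le u_k$. For $j<k$ the number
$1-t_1-\cdots-t_j$ is a positive integral multiple of $t_1\cdots t_j$, so
\begin{equation}   \label{eq:ps}
 t_1\cdots t_j\le t_{j+1}+\cdots+t_k.
\end{equation}
For a general column we have no equation in unit fractions, but we shall find
real numbers satisfying \eqref{eq:ps}. The following lemma will then apply. For
$r=k$ it is known from work on unit fractions and lattice simplices
\cite{IK,AKN}. We include a proof, based on an idea of Soundararajan \cite{So}.

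\begin{lem}   \label{lem:num}
 Let $t_1\ge\cdots\ge t_k>0$ be real numbers with sum~$1$, and let $1\le r\le k$.
 If \eqref{eq:ps} holds for $1\le j<r$, then $t_1\cdots t_r\ge u_k^{-2}$.
 Equality forces $r=k$, $t_k=1/u_k$ and $t_j=1/(u_j+1)$ for $j<k$.
\end{lem}

\begin{proof}
First let $r=k$. Put $\sigma_j=1/(u_j+1)$ for $j<k$ and $\sigma_k=1/u_k$. By
induction,
$$\sigma_1\cdots\sigma_j=1/u_{j+1}=1-\sigma_1-\cdots-\sigma_j\qquad(j<k).$$
So the $\sigma_j$ have sum $1$ and product $u_k^{-2}$. Let
$D_j=\sum_{i\le j}(\sigma_i-t_i)$. The inequality $\log y\le y-1$ and partial
summation give
\begin{equation}   \label{eq:abel}
 \log\frac{\sigma_1\cdots\sigma_j}{t_1\cdots t_j}
 \le\sum_{i\le j}\frac{\sigma_i-t_i}{t_i}
 =\frac{D_j}{t_j}-\sum_{i<j}D_i\Big(\frac1{t_{i+1}}-\frac1{t_i}\Big).
\end{equation}
Suppose that some $D_j$ is negative and take $j$ minimal. Then $j<k$, as $D_k=0$,
and the right hand side of \eqref{eq:abel} is negative. Hence
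$$t_1\cdots t_j>\sigma_1\cdots\sigma_j=1-\sigma_1-\cdots-\sigma_j
  >1-t_1-\cdots-t_j,$$
contrary to \eqref{eq:ps}. So all $D_j\ge0$, and \eqref{eq:abel} for $j=k$ shows
that $t_1\cdots t_k\ge u_k^{-2}$. Since $\log y<y-1$ for $y\ne1$, equality
implies $t_i=\sigma_i$ for all $i$.

If $r<k$, replace each of $t_r,\ldots,t_k$ by their mean $t$. Then $t\le t_r<1$.
The new sequence is non-increasing, has sum~$1$, and satisfies \eqref{eq:ps} for
all $j<k$. Indeed, nothing changes for $j<r$, while for $j\ge r$ the left hand
side is at most $t$. Thus
$t_1\cdots t_r>t_1\cdots t_{r-1}t^{k-r+1}\ge u_k^{-2}$ by the first part.
\end{proof}

\section{Reduction}   \label{sec:red}

Theorem~\ref{thm:main} is trivial for $G=1$, and otherwise follows from
Theorem~\ref{thm:mod}(a) with $n=|C_G(x)|$, as $(u_k)$ is increasing. Here we
derive Theorem~\ref{thm:mod} from a statement about vectors with integral inner
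products.

\subsection{Reduction to a relation between columns}

Let $X\subseteq\Irr(G)$ contain the trivial character $1_G$. Define $N(X)$ to be
the least positive integer $N$ for which there are integers $a_g$, $g\in G$, with
\begin{equation}   \label{eq:rel}
 \sum_{g\in G}a_g=N\qquad\text{and}\qquad
 \sum_{g\in G}a_g\chi(g)=0\quad\text{for all }\chi\in X\setminus\{1_G\}.
\end{equation}
Such integers exist, since we can take all $a_g=1$.

Let $B_0$ be the principal $p$-block of $G$. We use two standard facts from
\cite[Chap.~3]{Na}. First, the $p$-blocks are the connected components of the
graph on $\Irr(G)$ in which $\chi$ and $\psi$ are joined when the sum of
$\chi(g)\psi(g^{-1})$ over the $p$-regular elements $g$ is non-zero. In
particular $\Irr(B_0)$ is stable under all Galois automorphisms. Second, the
coefficients of a block idempotent are integral at the primes above $p$. So the
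idempotent
$$e_0=\frac1{|G|}\sum_{\chi\in\Irr(B_0)}\ \sum_{g\in G}\chi(1)\chi(g)\,g^{-1}$$
has rational coefficients with denominators prime to $p$.

\begin{lem}   \label{lem:div}
 Let $n$ divide $|C_G(x)|$. Suppose that $Y=\Irr(G)$, or that $n$ is a power of
 $p$ and $Y=\Irr(B_0)$. Let $X\subseteq Y$ contain $1_G$, and assume that $n$
 divides $\chi(x)$ for all $\chi\in Y\setminus X$. Then $n$ divides $N(X)$.
\end{lem}

\begin{proof}
Put $\kappa(g)=\sum_{\chi\in Y}\chi(x^{-1})\chi(g)$. This is a rational integer
as $Y$ is Galois stable, and we claim that it is divisible by $n$. For
$Y=\Irr(G)$ it equals $0$ or $|C_G(x)|$. For $Y=\Irr(B_0)$ multiply $e_0$ by the
class sum of $x^{-1}$. The coefficient of $g^{-1}$ in the product is
$\kappa(g)/|C_G(x)|$. Its denominator is prime to $p$, which gives the claim.

Now take integers $a_g$ satisfying \eqref{eq:rel} with $N=N(X)$. Then
$$\sum_{g\in G}a_g\kappa(g)
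  =N(X)+\sum_{\chi\in Y\setminus X}\overline{\chi(x)}\sum_{g\in G}a_g\chi(g).$$
So the rational number $N(X)/n$ is an algebraic integer.
\end{proof}

In both parts of Theorem~\ref{thm:mod} the set $X$ of characters being counted is
Galois stable, and it contains $1_G$ because $n>1$. By Lemma~\ref{lem:div} it
remains to show that $N(X)\le u_{|X|}$ for every Galois stable set
$X\subseteq\Irr(G)$ containing $1_G$.

\subsection{Reduction to integral frames}   \label{subsec:frames}

Let $E$ be a complex inner product space of dimension $k\ge1$, let $e\in E$, and
let $\Omega$ be a non-empty finite set. We call a family $(w_g)_{g\in\Omega}$ of
not necessarily distinct vectors in $E$ an \emph{integral frame with centre $e$}
if
\begin{enumerate}
 \item[(F1)] $\frac1{|\Omega|}\sum_{g\in\Omega}|\langle w_g,v\rangle|^2=\|v\|^2$
  for all $v\in E$;
 \item[(F2)] $\langle w_g,e\rangle=1$ for all $g\in\Omega$; and
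 \item[(F3)] $\langle w_g,w_h\rangle\in\ZZ$ for all $g,h\in\Omega$.
\end{enumerate}

Given a Galois stable set $X\subseteq\Irr(G)$ containing $1_G$, take $\Omega=G$
and $E=\CC^X$ with the standard inner product. Let
$$w_g=(\chi(g))_{\chi\in X},$$
and let $e$ be the standard basis vector belonging to $1_G$. Then (F1) is the
first orthogonality relation and (F2) is clear. Moreover (F3) holds since
$\sum_{\chi\in X}\chi(g)\chi(h^{-1})$ is a Galois invariant algebraic integer.
Condition \eqref{eq:rel} says that $\sum_g a_gw_g=Ne$. So Theorems~\ref{thm:main}
and~\ref{thm:mod} will follow once we have shown part~(a) of the next statement.

\begin{thm}   \label{thm:frame}
 Let $(w_g)_{g\in\Omega}$ be an integral frame with centre $e$ in a space $E$ of
 dimension~$k$.
 \begin{enumerate}
  \item[\rm(a)] There is a positive integer $N\le u_k$ with
   $Ne\in\sum_{g\in\Omega}\ZZ w_g$.
  \item[\rm(b)] If $k\ge3$ and the least such $N$ is $u_k$, then the frame
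   contains exactly $k$ distinct vectors, and their squared lengths are
   $u_1+1,\ldots,u_{k-1}+1,u_k$.
 \end{enumerate}
\end{thm}

\section{Integral frames}

This section contains the proof of Theorem~\ref{thm:frame}, whose notation we
keep. For a subspace $U\le E$ let
$$\mu(U)=|\{g\in\Omega\mid w_g\in U\}|/|\Omega|.$$
By (F1) the $w_g$ span $E$. By (F2) we have $\mu(0)=0$, and the two conditions
together give $\|e\|=1$.

\subsection{Distances and determinants}

\begin{lem}   \label{lem:dist}
 For every subspace $U\le E$ we have $\dist(e,U)^2\le1-\mu(U)$.
\end{lem}

\begin{proof}
Let $z$ be the orthogonal projection of $e$ to $U$. If $w_g\in U$ then
$\langle w_g,z\rangle=\langle w_g,e\rangle=1$. Hence $\|z\|^2\ge\mu(U)$ by (F1),
and $\dist(e,U)^2=1-\|z\|^2$.
\end{proof}

Write $\Delta(v_1,\ldots,v_j)=\det(\langle v_a,v_b\rangle)_{a,b}$ for the Gram
determinant of vectors $v_1,\ldots,v_j\in E$. If these span $U$, then
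\begin{equation}   \label{eq:gram}
 \Delta(v_1,\ldots,v_j,v)=\Delta(v_1,\ldots,v_j)\,\dist(v,U)^2\qquad(v\in E).
\end{equation}
The inner product takes integral values on the group
$\Lambda=\ZZ e+\sum_g\ZZ w_g$. Therefore the Gram determinant of any
$\CC$-linearly independent vectors in $\Lambda$ is a positive integer.

\subsection{A filtration}

We filter $E$ by slopes, in the manner of Harder and Narasimhan. Let $U_0=0$. If
$U_{i-1}\ne E$ has been defined, choose a subspace $U_i$ properly containing
$U_{i-1}$ for which
$$\tau_i=\frac{\mu(U_i)-\mu(U_{i-1})}{\dim U_i-\dim U_{i-1}}$$
is as large as possible. The maximum exists because only finitely many values
occur, and it is positive because the $w_g$ span $E$. The corresponding quotient
for $U_{i+1}$ over $U_{i-1}$ is a weighted mean of $\tau_i$ and $\tau_{i+1}$ with
positive weights, so $\tau_{i+1}\le\tau_i$.

Put $d_i=\dim U_i$, and $t_j=\tau_i$ for $d_{i-1}<j\le d_i$. Then
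\begin{equation}   \label{eq:t}
 t_1\ge\cdots\ge t_k>0,\qquad t_1+\cdots+t_{d_i}=\mu(U_i),\qquad
 t_1+\cdots+t_k=1.
\end{equation}
Let $\pi_i$ be the orthogonal projection of $E$ onto
$E_i=U_i\cap U_{i-1}^\perp$. Note that $\|\pi_i(v)\|=\dist(v,U_{i-1})$ for
$v\in U_i$.

\begin{lem}   \label{lem:basis}
 Fix $i\ge1$ and put $s=d_i-d_{i-1}$. There are members $y_1,\ldots,y_s$ of the
 frame which together with $U_{i-1}$ span $U_i$, such that
 $$\prod_{l=1}^s\dist(y_l,U_{i-1})^2\le\tau_i^{-s}.$$
 If $s=1$ and equality holds, then $\pi_i(w_g)=0$ unless
 $w_g\in U_i\setminus U_{i-1}$.
\end{lem}

\begin{proof}
We choose the $y_l$ greedily. Let $1\le l\le s$ and suppose that
$y_1,\ldots,y_{l-1}$ have been chosen. Let $V_l\le U_i$ be the space spanned by
these vectors and $U_{i-1}$, of dimension $d_{i-1}+l-1$. Put
$\Omega_l=\{g\in\Omega\mid w_g\in U_i\setminus V_l\}$. The maximality of $\tau_i$
gives $\mu(V_l)\le\mu(U_{i-1})+(l-1)\tau_i$, whence
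$$|\Omega_l|/|\Omega|=\mu(U_i)-\mu(V_l)\ge(s-l+1)\tau_i>0.$$
Among the $w_g$ with $g\in\Omega_l$ let $y_l$ be one for which
$b_l=\|\pi_i(y_l)\|^2$ is minimal.

Put $b_0=0$. As $\Omega_1\supseteq\cdots\supseteq\Omega_s$, we have
$b_0\le b_1\le\cdots\le b_s$ and
$$\|\pi_i(w_g)\|^2\ge\sum_{l:\,g\in\Omega_l}(b_l-b_{l-1})
  \qquad\text{for all }g\in\Omega.$$
Summing (F1) over an orthonormal basis of $E_i$ we find
$$s=\frac1{|\Omega|}\sum_{g\in\Omega}\|\pi_i(w_g)\|^2
  \ge\tau_i\sum_{l=1}^s(s-l+1)(b_l-b_{l-1})=\tau_i(b_1+\cdots+b_s).$$
The inequality between the arithmetic and geometric means now gives
$b_1\cdots b_s\le\tau_i^{-s}$. If $s=1$ and $b_1=1/\tau_i$, then the terms with
$g\in\Omega_1$ already contribute at least $1$ to the above average, so all other
terms vanish.
\end{proof}

List the vectors supplied by Lemma~\ref{lem:basis} for $i=1,2,\ldots$ as
$v_1,\ldots,v_k$. Then $v_1,\ldots,v_{d_i}$ is a basis of $U_i$. For
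$d_{i-1}<j\le d_i$ the distance from $v_j$ to the span of its predecessors is at
most $\dist(v_j,U_{i-1})$. So \eqref{eq:gram} yields
\begin{equation}   \label{eq:vol}
 \Delta(v_1,\ldots,v_{d_i})\le(t_1\cdots t_{d_i})^{-1}\qquad\text{for all }i\ge1.
\end{equation}

\subsection{The bound}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Let $m$ be minimal with $e\in U_m$, and put $r=d_m\ge1$. We claim that
\eqref{eq:ps} holds for $1\le j<r$. If $j$ is not one of the $d_i$, then
$t_1\cdots t_j\le t_j=t_{j+1}$. If $j=d_i$, then $i<m$, so $v_1,\ldots,v_j,e$ are
linearly independent vectors in $\Lambda$. By Lemma~\ref{lem:dist} and
\eqref{eq:gram}--\eqref{eq:vol},
$$1\le\Delta(v_1,\ldots,v_j,e)\le\frac{1-\mu(U_i)}{t_1\cdots t_j}
  =\frac{t_{j+1}+\cdots+t_k}{t_1\cdots t_j}.$$
This proves the claim, and Lemma~\ref{lem:num} shows that
$t_1\cdots t_r\ge u_k^{-2}$.

Write $e=\sum_{j=1}^rc_jv_j$. The $c_j$ are rational, since they solve the
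non-singular integral system $\sum_jc_j\langle v_j,v_a\rangle=1$, $1\le a\le r$.
Let $N$ be their least common denominator. Then $Ne$ lies in
$L=\bigoplus_{j\le r}\ZZ v_j$, and $L$ has index $N$ in the free abelian group
$L'=L+\ZZ e$ of rank~$r$. A $\ZZ$-basis of $L'$ is a $\CC$-basis of $U_m$
contained in $\Lambda$, so its Gram determinant is at least~$1$. This determinant
equals $\Delta(v_1,\ldots,v_r)/N^2$. Therefore
\begin{equation}   \label{eq:chain}
 N^2\le\Delta(v_1,\ldots,v_r)\le(t_1\cdots t_r)^{-1}\le u_k^2,
\end{equation}
which proves~(a).

Under the assumptions of~(b) we have equality throughout \eqref{eq:chain}. By
Lemma~\ref{lem:num}, $r=k$ and the numbers $1/t_j$ are
$u_1+1,\ldots,u_{k-1}+1,u_k$. These are distinct as $k\ge3$, so $d_i=i$ for all
$i$ and $E$ is the orthogonal sum of the lines $E_1,\ldots,E_k$. Now
$\Delta(v_1,\ldots,v_k)=\prod_i\dist(v_i,U_{i-1})^2$, and the $i$th factor is at
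most $1/t_i$. Hence it equals $1/t_i$. By the last assertion of
Lemma~\ref{lem:basis}, each $w_g$ has a non-zero projection to just one of the
lines $E_i$, and so lies on that line. In particular $v_i\in E_i$ and
$\|v_i\|^2=1/t_i$. By (F2) two members of the frame on the same line are equal.
So every $w_g$ is one of $v_1,\ldots,v_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:equality}}

We first translate Theorem~\ref{thm:frame}(b) back to groups.

\begin{lem}   \label{lem:S3}
 Let $X\subseteq\Irr(G)$ be a Galois stable set of size $k\ge3$ containing
 $1_G$. If $N(X)=u_k$, then $X=\Irr(G/M)$ for a normal subgroup $M$ with
 $G/M\cong\fS_3$.
\end{lem}

\begin{proof}
Consider the frame attached to $X$ in Section~\ref{subsec:frames}. By
Theorem~\ref{thm:frame}(b) the map $g\mapsto w_g$ has exactly $k$ fibres. The
members of $X$ are $k$ linearly independent functions constant on these fibres,
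so they span the algebra of all such functions. Thus every irreducible
constituent of a product of members of $X$ lies in $X$. Let $M$ be the kernel of
$\sum_{\chi\in X}\chi$ and $H=G/M$. Every irreducible character of $H$ occurs in
a power of a given faithful character \cite[Thm.~4.3]{Is}, so $X=\Irr(H)$.

It follows that $\|w_g\|^2=|C_H(gM)|$. Hence $H$ has centralizers of orders
$u_1+1=2$ and $u_2+1=3$. The first belongs to a self-centralizing involution $h$.
As is well known, this forces $H=A\rtimes\langle h\rangle$ with $A$ abelian of
odd order and inverted by $h$. The centralizer orders in $H$ are then $2$, $|A|$
and $2|A|$. So $|A|=3$ and $H\cong\fS_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Let $X=\Irr^x(G)$. The $k$ positive numbers $|\chi(x)|^2$, $\chi\in X$, have sum
$|C_G(x)|$, and their product is a rational integer. Comparing means gives the
familiar inequality $k\le|C_G(x)|$. Together with Theorem~\ref{thm:main} this
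shows that $k=|C_G(x)|$ whenever $|C_G(x)|\le3$. As $u_1=1$, $u_2=2$ and $u_3=6$,
the conditions in (1) and~(2) are sufficient.

Suppose that $|C_G(x)|=u_k>2$, so that $k\ge3$. By Lemma~\ref{lem:div} and
Theorem~\ref{thm:frame}(a) we have $N(X)=u_k$. Lemma~\ref{lem:S3} gives $k=3$ and
$X=\Irr(G/M)$ with $G/M\cong\fS_3$. Since
$|C_{G/M}(xM)|=\sum_{\chi\in X}|\chi(x)|^2=6$, the element $x$ lies in $M$. Then
$\sum_{\chi\in\Irr(G)}\chi(1)\chi(x)=6\ne0$, so $x=1$ and $|G|=6$. This
proves~(1).

For~(2) it remains to exclude $k=3$ with $|C_G(x)|\in\{4,5\}$. Here $x$ is a
$p$-element for $p=2$, respectively $p=5$. As $\chi(x)\equiv\chi(1)$ modulo a
prime ideal above $p$, the set $X$ contains all irreducible characters of
$p'$-degree. In the first case $4$ divides $|G|=\sum_\chi\chi(1)^2$, so the
number of these characters is a positive multiple of~$4$. In the second case
there are at least $2\sqrt{5-1}=4$ of them by \cite[Thm.~1.1]{MM}. Either way
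$k\ge4$.
\end{proof}

\section{Non-solvable groups}   \label{sec:simple}

Ladisch \cite{Lad} showed that $G$ is solvable if $\Irr^x(G)$ contains only
linear characters. A short column has a similar effect.

\begin{prop}
 The index of the solvable radical of a finite group $G$ is bounded in terms of
 $\min_{x\in G}|\Irr^x(G)|$.
\end{prop}

\begin{proof}
By Hartley's generalization of the Brauer--Fowler theorem \cite{Ha}, a finite
group with an automorphism of order at most $m$ having at most $m$ fixed points
has a solvable subgroup of index bounded in terms of $m$. If $k=|\Irr^x(G)|$,
then by Theorem~\ref{thm:main} this applies to conjugation by $x$, with $m=u_k$.
Now pass to the normal core.
\end{proof}

For simple groups a direct argument gives a much smaller bound. Its first step is
a version of Delsarte's bound for the covering radius of a code \cite{De}.

\begin{lem}   \label{lem:cover}
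 Let $S$ be a finite non-abelian simple group, $x\in S$ and $k=|\Irr^x(S)|$. Then
 $|S|\le(|D|+1)^{2k-2}$ for every non-trivial conjugacy class $D$ of $S$.
\end{lem}

\begin{proof}
Let $K$ be the class of $x$, put $R=D\cup\{1\}$, and write $\hat K,\hat R$ for
the sums of these sets in $\CC S$. The ideal of $Z(\CC S)$ generated by $\hat K$
has dimension $k$. It contains the elements $\hat K\hat R^j$, with supports
$KR^j$. Since $D$ generates $S$, these supports increase strictly until they
reach $S$. Elements with strictly increasing supports are linearly independent,
so $KR^{k-1}=S$. In particular $K^{-1}$ meets the normal subset $R^{k-1}$, and so
lies in it. Hence $|S|\le|K|\,|R|^{k-1}\le|R|^{2k-2}$.
\end{proof}

\begin{prop}
 There is an absolute constant $c$ such that $|S|\le k^{ck^2}$ whenever $S$ is a
 finite non-abelian simple group, $x\in S$ and $k=|\Irr^x(S)|$.
\end{prop}

\begin{proof}
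As $k\ge2$ we may ignore finitely many groups. All implied constants below are
absolute. For $S=\fA_m$, Lemma~\ref{lem:cover} applied to the $3$-cycles gives
$m!/2\le m^{6k}$. So $m=O(k)$ and $\log|S|=O(k\log k)$.

By the classification we may now assume that $S=H/Z$, where $H=\bH^F$ for a
simply connected simple algebraic group $\bH$ of rank $l$ with Steinberg
endomorphism $F$, and $Z=Z(\bH)^F$ has order at most $l+1$. Let $W$ be the Weyl
group, so $|W|\le(4l)^l$. Let $q$ be the common absolute value of the eigenvalues
of $F$ on the weight lattice; we may assume that $q\ge2$. Then $\log|S|$ lies
between two positive constant multiples of $l^2\log q$. There is a non-trivial
class $D$ of $S$ with $\log|D|=O(l\log q)$. For exceptional types any class will
do. For classical types take long root elements, whose fixed spaces on the
natural module have codimension at most~$2$. Thus $l=O(k)$ by
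Lemma~\ref{lem:cover}.

To bound $q$ we use Deligne--Lusztig characters, for which we refer to
\cite[Chaps.~4 and~7]{Ca}. Let $y\in H$ be a preimage of $x$. Since $1_H$ is a
linear combination of the $R_{\bT,1}$, there is an $F$-stable maximal torus $\bT$
with $R_{\bT,1}(y)\ne0$. Put $A=\bT^F/Z$. At most $|W|$ elements of $\bT$ are
conjugate to the semisimple part of $y$. So by the character formula
\cite[Thm.~7.2.8]{Ca} there is a function $f\colon A\to\CC$, supported on at most
$|W|$ elements, such that
$$R_{\bT,\theta}(y)=\sum_{a\in A}f(a)\theta(a)
  \qquad\text{for all }\theta\in\Irr(A).$$
By the choice of $\bT$ we have $f\ne0$. Let $\Theta$ be the set of
$\theta\in\Irr(A)$ with $R_{\bT,\theta}(y)\ne0$. Fourier inversion gives
$\max|f|\le|A|^{-1}|\Theta|\,|W|\max|f|$, that is, $|\Theta|\ge|A|/|W|$.

For $\theta\in\Theta$ all irreducible constituents of $R_{\bT,\theta}$ have $Z$
in their kernel, and one of them lies in $\Irr^x(S)$. If $R_{\bT,\theta}$ and
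$R_{\bT,\theta'}$ share a constituent, then $\theta$ and $\theta'$ are
geometrically conjugate \cite[Thm.~7.3.8]{Ca}, and a geometric conjugacy class
contains at most $|W|$ characters of $\bT^F$. Therefore
$$k\ge\frac{|A|}{|W|^2}\ge\frac{(q-1)^l}{(l+1)(4l)^{2l}}.$$
With $l=O(k)$ this gives $l\log q=O(k\log k)$, and so $\log|S|=O(k^2\log k)$.
\end{proof}

\end{document}
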